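\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\lm}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Sp}[1]{\langle #1\rangle}
\newcommand{\Gen}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\nm}[1]{\mathrm{#1}}

\title{Axial Algebras of Monster Type over Fischer Spaces\\ and the Frobenius Form Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
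\maketitle

\begin{abstract}
We construct primitive axial algebras of Monster type $(\al,\bt)$ by placing a small algebra over each point of a Fischer space. In this way each of the twelve families of symmetric $2$-generated algebras, and the Highwater algebra, extends to a series indexed by the simply-laced root systems. We use the construction to disprove the conjecture that algebras of Monster type have a Frobenius form: it fails for every $(\al,\bt)$ over every field of characteristic not $2$. We also prove a converse, which for generic parameters describes all algebras with one orbit of axes and one-dimensional $\al$-eigenspaces.
\end{abstract}

\section{Introduction}

Axial algebras, introduced by Hall, Rehren and Shpectorov \cite{HRS1,HRS2}, are commutative algebras generated by idempotents whose eigenspaces obey a fusion law. The law of Monster type $(\al,\bt)$ is modelled on the Griess algebra, where $(\al,\bt)=(\frac14,\frac1{32})$. A great deal is known about algebras with two generators. Following Rehren \cite{R}, the symmetric ones were classified by Yabe, Franchi, Mainardis and McInroy \cite{Y,FM,FMM}. Apart from algebras of Jordan type, they are quotients of members of twelve families, of the Highwater algebra $\mathcal H$, or of its cover in characteristic $5$; see \cite{MM}. Turner \cite{T1,T2} classified those with a skew axet.

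These algebras are studied as building blocks, and much less is known about what can be built from them. If $\al$ or $\bt$ does not occur as an eigenvalue, the algebra has Jordan type and the Matsuo algebras supply many examples. With both eigenvalues present and one orbit of axes, the series of unbounded rank that we are aware of come from double axes \cite{G}, where $\al=2\bt$, from split spin factors \cite{MS3}, where $\bt=\frac12$, and from vertex operator algebras, where $(\al,\bt)=(\frac14,\frac1{32})$. All of these have a Frobenius form, which is a main tool of the structure theory \cite{MS4}. Hall, Segev and Shpectorov \cite{HSS} proved that such a form always exists in Jordan type. McInroy and Shpectorov \cite{MS1} conjectured the same for Monster type; see \cite{KMS} for computational evidence and \cite[Section 3.1]{GS} for the question in general.

The paper is organised as follows. Section 2 recalls the definitions and introduces our two ingredients, a \emph{cover} $X$ of a Fischer space and a \emph{coefficient algebra} $B$. In Section 3 we combine them into an algebra $B(X)$ of Monster type, which for $B=\F$ is a Matsuo algebra. Section 4 applies this to the $2$-generated algebras. Throughout, $\F$ is a field of characteristic not $2$, and $\al,\bt\in\F\setminus\{0,1\}$ are distinct.

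\begin{thm}\label{series}
Let $B$ be $\nm{3C}(\al)$, $\mathcal H$, or any member of type $(\al,\bt)$ of the twelve families
\[\nm{3A},\ \nm{4A},\ \nm{4B},\ \nm{4J},\ \nm{4Y}(\tfrac12,\bt),\ \nm{4Y}(\al,\tfrac{1-\al^2}2),\ \nm{5A},\ \nm{6A},\ \nm{6J},\ \nm{6Y},\ \nm{IY}_3,\ \nm{IY}_5,\]
with axet indexed by the cyclic group $H$. Let $\Phi$ be an irreducible simply-laced root system of rank $n$, with root lattice $Q$ and Weyl group $W$. Then there is a primitive axial algebra of Monster type $(\al,\bt)$, generated by $n+1$ axes, which as a vector space is the direct sum of $|\Phi|/2$ subalgebras isomorphic to $B$. Its Miyamoto group is $(Q\otimes H)\rtimes W$ modulo its centre.
\end{thm}

For $n\geq2$ both $\al$ and $\bt$ are eigenvalues of every axis. The algebra $\nm{3C}(\al)$, for which $|H|=2$, is available for all parameters, so every $(\al,\bt)$ has such a series. In Section 5 we show that a Frobenius form on $B$ with axes of length $1$ extends to $B(X)$, but that adding one dimension can destroy every such form.

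\begin{thm}\label{nofrob}
For every $\F$ and every $(\al,\bt)$, there is a $19$-dimensional primitive axial algebra of Monster type $(\al,\bt)$, generated by four axes, which has no non-zero Frobenius form. If $\al=2\bt$ or $4\bt(2\al-1)=-\al^2$, in particular if $(\al,\bt)=(\frac14,\frac1{32})$, there is also one of dimension $25$ generated by three axes. The simple quotients of these algebras have no non-zero Frobenius form either.
\end{thm}

For $(\frac14,\frac1{32})$ in characteristic $0$, three generators is best possible, since two axes generate a Norton--Sakuma algebra \cite[Theorem 1.6]{FMS}.

Section 6 shows that the construction is forced in a natural situation. Call distinct axes $a$ and $b$ \emph{linked} if $\al$ is an eigenvalue of $\ad_a$ or $\ad_b$ on $\Gen{a,b}$. Call the connected components of this relation \emph{clusters}.

\begin{thm}\label{converse}
Let $(A,X)$ be a primitive axial algebra of Monster type $(\al,\bt)$, where $\bt\neq\frac12$ and $X$ is one orbit of the Miyamoto group. Suppose that some cluster $Y\neq X$ is the axet of a $2$-generated subalgebra $B=\Gen{a_0,a_1}$. Then $B$ is symmetric, so $Y$ is not skew, and $X$ is a cover whose fibres are the clusters. If $\dim B_\al(a_0)=1$, then $B$ is a coefficient algebra and $A$ is a quotient of $B(X)$.
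\end{thm}

By \cite{HRS2}, the algebras with zero $\al$-eigenspaces and $\bt\neq\frac12$ are quotients of Matsuo algebras. In Section 7 we settle the next case for generic parameters, with any number of generators.

\begin{thm}\label{generic}
Let $\F=\Q(\al,\bt)$, where $\al$ and $\bt$ are independent indeterminates. Let $(A,X)$ be a primitive axial algebra of Monster type $(\al,\bt)$ in which $X$ is one orbit of the Miyamoto group and $\dim A_\al(a)=1$ for $a\in X$. Then $X$ is a cover and $A$ is a quotient of $B(X)$, where $B$ is $\nm{3C}(\al)$ or $\nm{3A}(\al,\bt)$.
\end{thm}

Our product was suggested by the Ising vectors in lattice vertex operator algebras studied by Lam, Yamada and Yamauchi \cite{LYY} and by Chen and Lam \cite{CL}, which give algebras of type $(\frac14,\frac1{32})$. For these parameters, the case $B=\nm{3C}(\al)$, $\Phi=A_2$ is the $9$-dimensional Majorana algebra of $S_4$ in \cite{IPSS}. The combinatorial argument of Lemma \ref{strings} is in the style of groups with triality \cite{HN}, and the last step in the proof of Theorem \ref{converse} is a form of the resurrection principle of \cite{IPSS}.

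\section{Background}

\subsection{Axial Algebras}

Let $A$ be a commutative algebra over $\F$. We write $A_\mu(a)$ for the $\mu$-eigenspace of $\ad_a\colon x\mapsto ax$, and use $\Sp{\ }$ for linear span and $\Gen{\ }$ for the subalgebra generated. A non-zero idempotent $a$ is a (primitive) \emph{axis} of Monster type $(\al,\bt)$ if $A=\Sp a\oplus A_0(a)\oplus A_\al(a)\oplus A_\bt(a)$ and the following hold.
\begin{enumerate}
\item The linear map $\tau_a$ which negates $A_\bt(a)$ and fixes the other summands is an automorphism.
\item $A_0(a)A_0(a)\subseteq A_0(a)$, $A_0(a)A_\al(a)\subseteq A_\al(a)$ and $A_\al(a)A_\al(a)\subseteq\Sp a\oplus A_0(a)$.
\end{enumerate}
An \emph{axial algebra} $(A,X)$ is an algebra with a generating set $X$ of axes. The \emph{Miyamoto involutions} $\tau_a$, $a\in X$, generate the \emph{Miyamoto group}, and we always take $X$ to be invariant under it. Each $\tau_a$ is a polynomial in $\ad_a$, so ideals are invariant too.

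Let $\lm_a(x)a$ and $E_a(x)$ be the components of $x$ in $\Sp a$ and $A_\al(a)$. Then
\begin{equation}\label{adj}
ax=\lm_a(x)a+\al E_a(x)+\tfrac\bt2(x-x^{\tau_a}).
\end{equation}
If $y\in\Sp a\oplus A_0(a)$, then $\ad_y$ preserves the eigenspaces of $\ad_a$, and so commutes with $\ad_a$ and $E_a$. This is \emph{Seress's Lemma}. A \emph{Frobenius form} is a bilinear form with $(xy,z)=(x,yz)$. It is symmetric, and distinct eigenspaces of an axis are orthogonal for it \cite[Section 2.4]{MS4}.

\subsection{Axets and Covers}

For our purposes an \emph{axet} \cite{MS2} is a set $X$ with permutations $\tau_x$, $x\in X$, such that $\tau_x^2=1$, $x^{\tau_x}=x$ and $\tau_{y^{\tau_x}}=\tau_x\tau_y\tau_x$. The axes of an axial algebra form an axet. A \emph{triple} is a set of three points such that the involution of each swaps the other two.

Consider a partial linear space with three points on each line. The \emph{reflection} in a point $p$ swaps the other two points of each line through $p$ and fixes all remaining points. The space is a \emph{Fischer space} if all reflections are automorphisms. In that case two intersecting lines generate a dual affine plane of order $2$ or an affine plane of order $3$; see \cite{CH,HRS2}. In particular, a point off a line is collinear with $0$, $2$ or $3$ of its points.

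The \emph{Matsuo algebra} with parameter $\eta$ has the points as a basis of idempotents. Here $pq=\frac\eta2(p+q-r)$ if $\{p,q,r\}$ is a line, and $pq=0$ if $p$ and $q$ are not collinear. It has a Frobenius form with $(p,p)=1$, and $(p,q)=\frac\eta2$ or $0$ respectively. For a single line it is called $\nm{3C}(\eta)$.

Let $H$ be an additive abelian group, and let $D$ be the group of maps $h\mapsto\pm h+g$ on $H$.

\begin{defn}
An \emph{$H$-cover} is an axet $X$ together with a set of injective maps $r\colon H\to X$, called \emph{charts}, which is invariant under all $\tau_x$ and satisfies the following.
\begin{enumerate}
\item[C1.] The images of the charts, called \emph{fibres}, partition $X$. The charts with the same image as $r$ are the maps $r\phi\colon h\mapsto r(\phi(h))$ with $\phi\in D$. Further, $\tau_{r(g)}$ sends $r(h)$ to $r(2g-h)$.
\item[C2.] Two distinct fibres are orthogonal or adjacent. They are \emph{orthogonal} if the involutions of each fix the other pointwise. They are \emph{adjacent} if they have charts $r$ and $s$ for which a third fibre has a chart, written $r+s$, such that $\{r(g),s(h),(r+s)(g+h)\}$ is a triple for all $g,h\in H$.
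\end{enumerate}
\end{defn}

The fibres are the points of a Fischer space with lines $\{r,s,r+s\}$, because $\tau_x$ induces the reflection in the fibre of $x$. We apply the words adjacent and orthogonal to charts as well, and write $-r$ for $h\mapsto r(-h)$. If $r+s$ is defined, then $(r+s)+(-s)=r$. Moreover, $r\phi+s\phi'$ is defined exactly when $\phi(h)=\pm h+g$ and $\phi'(h)=\pm h+g'$ with a common sign, and it is then $h\mapsto(r+s)(\pm h+g+g')$.

\begin{exmp}\label{roots}
Let $\Phi$ be a simply-laced root system with $(r,r)=2$. Let $X(\Phi,H)$ be $\Phi\times H$ with $[r,h]$ and $[-r,-h]$ identified, and let $\tau_{[r,g]}$ send $[s,h]$ to
\[[\,s-(s,r)r,\ h-(s,r)g\,].\]
With the charts $h\mapsto[r,h+g]$, this is an $H$-cover. The same formulas work if $2H=0$ and $\Phi$ is the set of non-zero vectors of a symplectic space over $\F_2$, or if $3H=0$ and $\Phi$ is the set of vectors with $(r,r)=2$ in an orthogonal space over $\F_3$.
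\end{exmp}

\subsection{The Foundations}

Let $B$ be generated by distinct axes $a_h$, $h\in H$, and put $a=a_0$. Suppose that $H$ acts on $B$ by automorphisms $x\mapsto x^h$ with $a_g^h=a_{g+h}$, and that $\tau_a$ sends $a_h$ to $a_{-h}$. Thus $D$ acts on $B$. We write $x^*=x^{\tau_a}$, $x^+=\frac12(x+x^*)$, $\lm=\lm_a$ and $E=E_a$. Let $B^+$ be the fixed space of $\tau_a$, let $T$ be the fixed space of $D$, and set
\[U=\Sp{a_h: h\in H},\qquad I=\Sp{a_g-a_h: g,h\in H},\qquad V=B_\al(a),\qquad O=\Sp a\oplus V=aB^+.\]

\begin{defn}
We call $B$ a \emph{coefficient algebra} for $H$ if
\[\text{B1. }\ B=U+T,\qquad\quad\text{B2. }\ B=O\oplus I,\qquad\quad\text{B3. }\ V=E(U)=E(T).\]
\end{defn}

Let $B$ be a coefficient algebra, and let $x\mapsto\bar x$ be the projection onto $O$ along $I$. It is constant on orbits of $H$ by B1, and $\ov{x^*}=\bar x$ by B2. Hence \eqref{adj} gives $\ov{ay}=ay^+$, and so
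\begin{equation}\label{axisbar}
\ov{a_hy}=\ov{ay^{-h}}=a(y^{-h})^+ .
\end{equation}
The key step is to extend the group law of $H$ to a second product on $B$. Juxtaposition will always denote the original product.

\begin{lem}\label{conv}
There is a commutative bilinear product $\circ$ on $B$ with $a_h\circ x=x^h$ for $h\in H$, and $(aw)\circ x=wx$ for $w\in T$. It has the following properties.
\begin{enumerate}
\item $x^g\circ y^h=(x\circ y)^{g+h}$, $(x\circ y)^*=x^*\circ y^*$ and $I\circ B\subseteq I$.
\item If $v\in V$ and $y\in B_\mu(a)$ with $\mu\in\{0,\al\}$, then $y\circ v-\frac1\al yv\in B_\mu(a)$.
\item $\ov{xy}=a(x\circ y^*)^+$ for all $x,y\in B$.
\end{enumerate}
\end{lem}

\begin{proof}
For $w\in T$ put $f_w=\ad_w-\lm(w)\,\mathrm{id}$. This map commutes with $D$. The vector $v=f_w(a)=\al E(w)$ lies in $V$, and by B3 every element of $V$ arises in this way. Write $w=\lm(w)a+w_0+\frac1\al v$ with $w_0\in B_0(a)$. For $y\in B_\mu(a)$ and $\mu\in\{0,\al\}$, we get
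\begin{equation}\label{fw}
f_w(y)-\tfrac1\al yv=\lm(w)(\mu-1)y+w_0y\in B_\mu(a).
\end{equation}
We claim that
\begin{equation}\label{fwbar}
\ov{yv}=af_w(y)\qquad\text{for all }y\in B^+.
\end{equation}
If $y\in B_0(a)$, then $yv\in V$, and both sides equal $yv$ by \eqref{fw}. If $y=a_h^+$, then $f_w(y)=\frac12(v^h+v^{-h})=(v^{\pm h})^+$, and the claim follows from \eqref{axisbar}. These vectors span $B^+$, since $V=E(U)$. This proves the claim.

Now let $w'\in T$ and $v'=f_{w'}(a)$. The vector $f_w(v')-f_{w'}(v)$ lies in $V$ by \eqref{fw} and is annihilated by $a$ by \eqref{fwbar}, so it is zero. Let $\mathcal A$ be the span in $\mathrm{End}(B)$ of $H$ and all $f_w$. We have shown that $ff'(a)=f'f(a)$ for all $f,f'\in\mathcal A$. Also $\mathcal Aa=U+V=B$. Therefore $f(a)\circ f'(a):=ff'(a)$ is a well-defined commutative product, and it has the two stated values.

The elements of $\mathcal A$ commute with $H$, conjugation by $\tau_a$ preserves $\mathcal A$, and $x^g-x^h\in I$. This gives part 1, and part 2 is \eqref{fw}. Both sides of part 3 are symmetric in $x$ and $y$. It holds for $x\in U$ by \eqref{axisbar}, and for $x,y\in V$ by \eqref{fwbar}.
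\end{proof}

As $\ad_a$ is invertible on $O$, we can define $\psi\colon B\to O$ by $a\psi(x)=\bt\bar x$. Thus $\psi(a)=\bt a$, $\psi(I)=0$, and $\psi(v)=\frac\bt\al v$ for $v\in V$. Put
\[C(x,y)=\bt\,\psi(x)\circ\bar y+\bt\,\psi(y)\circ\bar x-\psi(x)\psi(y).\]

\begin{lem}\label{Clem}
We have $aC(x,y)=\bt^2\,\ov{x\circ y}$ for all $x,y\in B$.
\end{lem}

\begin{proof}
Both sides are symmetric and vanish for $x\in I$. If $x=a$, then $C(x,y)=\bt\psi(y)$, as required. If $x,y\in V$, then $z=x\circ y-\frac1\al xy$ lies in $V$ and $C(x,y)=\frac{\bt^2}\al(x\circ y+z)$. By Lemma \ref{conv}(3), $a(x\circ y+z)=\ov{xy}+\al z=\al\,\ov{x\circ y}$.
\end{proof}

\section{The Construction}

Let $B$ be a coefficient algebra for $H$ and let $X$ be an $H$-cover. Let $B(X)$ be the direct sum of one copy of $B$ for each fibre. A chart $r$ identifies $B$ with the copy $B_r$ on its fibre by $x\mapsto x_r$, subject to $x_{r\phi}=(x^\phi)_r$ for $\phi\in D$. In particular $x_{-r}=(x^*)_r$. We identify the point $r(h)$ with $(a_h)_r$.

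Define $x_ry_r=(xy)_r$, and $x_ry_s=0$ when $r$ and $s$ are orthogonal. When $r+s$ is defined, set
\begin{equation}\label{prod}
x_ry_s=\tfrac\bt2\big((x\circ\bar y)_r+(\bar x\circ y)_s-(x\circ y)_{r+s}\big).
\end{equation}
By Lemma \ref{conv}(1), this does not depend on the choice of charts. So $B(X)$ is a commutative algebra generated by $X$. Since each $\tau_x$ permutes the charts and preserves their sums, it extends to an automorphism of $B(X)$.

\begin{thm}\label{main}
The algebra $B(X)$ is a primitive axial algebra of Monster type $(\al,\bt)$ with axet $X$. The $\al$-eigenspace of the axis $r(0)$ is $V_r$.
\end{thm}

\begin{proof}
Put $A=B(X)$. Fix a chart $r$, and let $e=r(0)$ and $\tau=\tau_e$. Every point of $X$ has this form. For a chart $s$, let $s'$ be its image under $\tau$, and put $[x]_s=x_s+x_{s'}$.

\emph{Eigenspaces.} On each line through the fibre of $r$, choose a chart $s$ for which $r+s$ is defined. Then $s'=r+s$. For $y\in B^+$ the vector $y_r$ is fixed by $\tau$, so \eqref{prod} and its image under $\tau$ give
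\begin{equation}\label{line}
e(x_s-x_{s'})=\bt(x_s-x_{s'}),\qquad y_r[x]_s=\bt(y\circ\bar x)_r+\tfrac\bt2\big[(\bar y-y)\circ x\big]_s .
\end{equation}
In particular, for any chart $p$ of a fibre other than that of $r$,
\begin{equation}\label{count}
e[x]_p=\begin{cases}\bt\bar x_r&\text{if $p$ is adjacent to $r$,}\\ 0&\text{if $p$ is orthogonal to $r$.}\end{cases}
\end{equation}
Hence $n_s(x):=[x]_s-\psi(x)_r$ is annihilated by $e$. It follows that $\ad_e$ is semisimple, that $A_1(e)=\Sp e$ and $A_\al(e)=V_r$, and that $A_\bt(e)$ is the $(-1)$-eigenspace of $\tau$. The space $A_0(e)$ is spanned by $B_0(a)_r$, the $B_p$ with $p$ orthogonal to $r$, and the $n_s(x)$. Since $\tau$ is an automorphism and the fusion law holds in $B_r$, only the rules for $A_0(e)A_0(e)$ and $A_0(e)A_\al(e)$ remain.

\emph{Products with a factor in $B_r$.} Let $y\in B_\mu(a)$ with $\mu\in\{0,\al\}$. Then $y_rB_p=0$ for $p$ orthogonal to $r$. By \eqref{line},
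\[y_rn_s(x)=\big(\bt\,y\circ\bar x-y\psi(x)\big)_r+\tfrac\bt2\big[(\bar y-y)\circ x\big]_s.\]
The second term is zero if $\mu=\al$. If $\mu=0$, it lies in $A_0(e)$ by \eqref{count}, because $(\bar y-y)\circ x\in I$. The first term is $\bt(1-\mu)y_r$ when $\bar x=a$, and lies in $B_\mu(a)_r$ by Lemma \ref{conv}(2) when $\bar x\in V$. So $y_rn_s(x)\in A_\mu(e)$.

For the other products, note that the three elements of $B$ on the right of \eqref{prod} all have projection $\ov{x\circ y}$, and that this is unchanged by a change of charts.

\emph{Products with a factor $y_p$, where $p$ is orthogonal to $r$.} A line with two points orthogonal to $r$ has all three orthogonal to $r$. So $e$ annihilates $B_pB_q$ if $q$ is also orthogonal to $r$. Next, $y_pn_s(x)$ is the sum of $y_px_s$ and its image under $\tau$. This is zero unless $p$ is adjacent to $s$. In that case the third point of their line is adjacent to $r$, and \eqref{count} gives $e(y_pn_s(x))=\frac\bt2(0+\bt-\bt)(\ov{x\circ y})_r=0$.

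\emph{The products $n_s(x)n_q(y)$.} By \eqref{line}, $n_s(x)n_q(y)=[x]_s[y]_q-C(x,y)_r$. By Lemma \ref{Clem}, we must therefore show that
\begin{equation}\label{goal}
e\big([x]_s[y]_q\big)=\bt^2(\ov{x\circ y})_r .
\end{equation}
Suppose first that $q=s$. Using $s'+(-s)=r$, we find
\[[x]_s[y]_s=[xy]_s+\tfrac\bt2\big([x\circ\bar y]_s+[\bar x\circ y]_s\big)-\bt\big((x\circ y^*)^+\big)_r.\]
On multiplying by $e$, the first and last terms cancel by Lemma \ref{conv}(3), leaving \eqref{goal}.

Now let $s$ and $q$ lie on different lines through $r$. Then $[x]_s[y]_q$ is the sum of $x_sy_q+x_sy_{q'}$ and its image under $\tau$. If the two lines generate a dual affine plane, then $s$ is adjacent to exactly one of $q$ and $q'$, and the third point of the joining line is orthogonal to $r$. If they generate an affine plane, then $s$ is adjacent to both, and both third points are adjacent to $r$. By \eqref{count}, the left side of \eqref{goal} is $(\ov{x\circ y})_r$ multiplied by $\frac\bt2(\bt+\bt-0)$ in the first case, and by $2\cdot\frac\bt2(\bt+\bt-\bt)$ in the second. Both factors equal $\bt^2$.
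\end{proof}

\section{The $2$-Generated Coefficients}

Let $B=\Gen{a_0,a_1}$, and define $a_i$ for $i\in\Z$ by $a_{i+1}=a_{i-1}^{\tau_{a_i}}$. Suppose that $B$ is \emph{symmetric}, that is, some automorphism swaps $a_0$ and $a_1$. Then $a_i\mapsto a_{i+1}$ is an automorphism, so the axes are indexed by a cyclic group $H$ as in Section 2.3. Put $s_j=aa_j-\bt(a+a_j)$ and $v_j=E(a_j)=v_{-j}$. By \eqref{adj},
\begin{equation}\label{sv}
\al v_j=s_j+\bt a_j^++(\bt-\lm(a_j))a,\qquad E(s_j)=(\al-\bt)v_j .
\end{equation}
The vector $s_1$ is fixed by $\tau_a$ and by the swap, so $s_1\in T$.

\begin{prop}\label{list}
Every algebra $B$ in Theorem \ref{series} is a coefficient algebra.
\end{prop}

\begin{proof}
The bases and products quoted below come from the multiplication tables in \cite[Section 3]{Y} and \cite{MS2}; the table for $\nm{6A}$ is also in \cite[Table 2]{T2}. The distinct axes are linearly independent, except possibly in $\nm{6Y}$, $\nm{IY}_3$ and $\nm{IY}_5$. There the relations are spanned by the translates of one relation whose coefficients sum to zero. So $U=\Sp a\oplus I$ in every case.

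Suppose that $J$ is a set of indices such that the $s_j$, $j\in J$, lie in $T$ and form a basis of $B$ modulo $U$, and such that every $v_i$ lies in $\Sp{v_j:j\in J}$. By \eqref{sv}, $V=E(B)$ is then spanned by these $v_j$, and $B=U\oplus V$. So B1--B3 hold.

For $\mathcal H$ we take all positive integers as $J$. For $\nm{6J}$ we take $J=\{1,3\}$; here $\Gen{a_0,a_2}\cong\nm{3C}(\bt)$, so $v_2=0$. In the other algebras except $\nm{6A}$, we have $B=U\oplus\Sp{s_1}$ and $U=\Sp{a_{-2},\dots,a_2}$. To take $J=\{1\}$, we need only check that $v_2\in\Sp{v_1}$. This follows by applying $E$ to the facts below.
\begin{itemize}
\item In $\nm{3C}(\al)$, $\nm{3A}$ and $\nm{IY}_3$, we have $a_2\in\Sp{a_{-1},a_0,a_1}$.
\item In $\nm{4A}$, $\nm{4J}$, $\nm{4B}$ and both families $\nm{4Y}$, we have $aa_2\in\Sp{s_1+\bt a_1^+}$.
\item In $\nm{5A}$, we have $s_2=-s_1-\bt(\frac12a+a_1^++a_2^+)$, so $v_2=-v_1$.
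\item In $\nm{IY}_5$, we have $\bt=\frac12$ and $s_2=4s_1-\frac32a+2a_1^+-\frac12a_2^+$, so $v_2=4v_1$.
\item In $\nm{6Y}$, we have $aa_2=a+a_2-a_{-2}$, so $v_2=0$.
\end{itemize}

Finally, $\nm{6A}$ has basis $a_{-2},\dots,a_3,c,z$ with $c,z\in T$. Its table gives
\[O=aB^+=\Sp{a,\ a_3-c,\ a_2+a_{-2}-z}=\Sp{a,\ aa_1^+,\ aa_3}.\]
So B1 and B2 hold, and $V=\Sp{v_1,v_3}$. As $a(a_3+c)=\al a$, we have $E(c)=-v_3$. Together with \eqref{sv}, this gives B3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{series}]
Apply Theorem \ref{main} to $X=X(\Phi,H)$. Let $r_1,\dots,r_n$ be simple roots. The involutions of the $[r_i,0]$ generate the action of $W$, which is transitive on $\Phi$. So these points and $[r_1,1]$ generate the axet $X$, and hence the algebra.

The group $G=(Q\otimes H)\rtimes W$ acts on $X$, with $q\otimes g$ sending $[s,h]$ to $[s,h+(s,q)g]$. The involution $\tau_{[r,g]}$ is induced by $-r\otimes g$ followed by the reflection in $r$. These elements generate $G$, are distinct for distinct points of $X$, and are permuted by conjugation in the same way as the points. So the kernel of the action is the centre of $G$.
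\end{proof}

\section{Frobenius Forms}

\begin{prop}\label{form}
If a coefficient algebra $B$ has a Frobenius form with $(a_h,a_h)=1$ for all $h$, then $B(X)$ has a Frobenius form with $(e,e)=1$ for all $e\in X$.
\end{prop}

\begin{proof}
The difference of two such forms on $B$ has every axis in its radical, which is an ideal. So the form is unique, and hence $D$-invariant. The maps $f_w$ are self-adjoint, so $(x\circ y,z)=(y,x^*\circ z)$. Define a symmetric form on $B$ by $\{x,y\}=\frac12(\psi(x),\bar y)$. Set $(x_r,y_r)=(x,y)$, and let $(x_r,y_s)$ be $\{x,y\}$ for adjacent charts and $0$ for orthogonal charts.

We claim that $\kappa=\{x\circ y,z\}$ is symmetric in $x$, $y$ and $z$. It vanishes if one of them is in $I$, so we may take each to be $a$ or in $V$. If $x=a$, then $\kappa=\{y,z\}$, and similarly if $y=a$. If $x,y\in V$, then Lemma \ref{Clem} gives
\[\kappa=\tfrac1{2\bt}(C(x,y),z)=\tfrac\bt{2\al}\big(2\,x\circ y-\tfrac1\al xy,\ z\big).\]
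This is $\{x,y\}$ for $z=a$ and $\frac\bt\al(x\circ y,z)$ for $z\in V$, which proves the claim.

We now check that the form associates. This is clear for three vectors from one fibre, or from two orthogonal fibres. If $r+s=-p$, then Lemma \ref{conv}(3) and \eqref{prod} give
\[(x_ry_r,z_s)=\tfrac\bt2(x\circ y^*,\bar z)=(x_r,y_rz_s),\qquad (x_ry_s,z_p)=\tfrac\bt2\big(2\kappa-(x\circ y,z^*)\big),\]
and the last expression is symmetric in $x$, $y$ and $z$. Finally, for three distinct fibres which do not form a line, $(x_ry_s,z_p)$ is $2\kappa/\bt$ times the corresponding value in the Matsuo algebra with parameter $\bt$. That value is symmetric.
\end{proof}

\begin{rem}
Let $B=\nm{3C}(\al)$ with $\al\neq-1,2$, and let $X$ be a finite cover with one orbit. The Gram determinant of $B(X)$ is a polynomial in $\bt$ which is non-zero at $0$. A proper ideal contains no axis, and so lies in the radical of the form \cite[Section 3.1]{MS4}. Hence $B(X)$ is simple for all but finitely many $\bt$.
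\end{rem}

When $\dim V\geq2$, there is room to alter the product without disturbing the fusion law.

\begin{prop}\label{twist}
Let $B$ be a coefficient algebra with $\dim V\geq2$. Suppose that, for some $h\in H$ and $c\in T$, the vectors $a,a_h,c$ form the standard basis of a subalgebra $\nm{3C}(\al)$. Let $X=X(A_2,H)$. Then there is a primitive axial algebra of Monster type $(\al,\bt)$, with axet $X$ and underlying space $B(X)\oplus\Sp\ep$, which has no non-zero Frobenius form.
\end{prop}

\begin{proof}
As $B/U\cong V$, there are linearly independent functionals $\xi$ and $\eta$ on $B$ which vanish on $U$. Put $\chi(x)=\lm(\bar x)$. All three functionals vanish on $I$, so they are $D$-invariant. Index the three fibres by $i\in\Z/3\Z$, choose a chart on each, and write $x_{(i)}$ for the corresponding copy of $x\in B$. Define a commutative product $\bullet$ on $A=B(X)\oplus\Sp\ep$ by
\begin{align*}
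x_{(i)}\bullet y_{(i)}&=x_{(i)}y_{(i)},\qquad\qquad \ep\bullet\ep=0,\\
x_{(i)}\bullet y_{(i+1)}&=x_{(i)}y_{(i+1)}+\big(\xi(x)\eta(y)-\eta(x)\xi(y)\big)\ep,\\
x_{(i)}\bullet\ep&=\bt\chi(x)\ep+\xi(x)\big(c_{(i+1)}-c_{(i+2)}\big).
\end{align*}
The subalgebra generated by $X$ contains the three copies of $B$, and then contains $\ep$ by the second line. So $X$ generates $A$.

Let $e\in X$, and extend $\tau_e$ to $A$ by $\ep\mapsto-\ep$. This map reverses the cyclic order of the fibres, while $\xi$, $\eta$, $\chi$ and $c$ do not depend on charts. So it is an automorphism of $(A,\bullet)$. As $\xi$ and $\eta$ vanish on axes, $e\bullet y=ey$ for $y\in B(X)$, and $e\bullet\ep=\bt\ep$. Thus $\ep$ is added to the $\bt$-eigenspace and the other eigenspaces are unchanged. The new product of two vectors fixed by $\tau_e$ is fixed by $\tau_e$. It therefore has no $\ep$-component and agrees with the old product. Hence $e$ is an axis of $A$.

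Now let $(\ ,\ )$ be a Frobenius form on $A$. Since $B=U+V$, the space $B(X)$ is spanned by eigenvectors of axes with eigenvalue $1$ or $\al$. But $\ep$ is a $\bt$-eigenvector of every axis, so $(B(X),\ep)=0$. Choose $x$ with $\xi(x)=1$, and let $e$ be any axis in the fibre $i+1$. Then
\[0=(e\bullet x_{(i)},\ep)=(e,x_{(i)}\bullet\ep)=(e,c_{(i+1)}-c_{(i+2)})=\lm_e\big(c_{(i+1)}-c_{(i+2)}\big)\,(e,e).\]
In $\nm{3C}(\al)$ we have $\lm(c)=\frac\al2$ and $a_h-c\in V$. So $\bar c=a-(a_h-c)$ and $\lm(\bar c)=1$. By \eqref{count}, $\lm_e(c_{(i+2)})=\frac\bt2\lm(\bar c)=\frac\bt2$. Therefore $\frac12(\al-\bt)(e,e)=0$, and so $(e,e)=0$. By primitivity, $e$ lies in the radical of the form. The radical is thus an ideal containing $X$, and the form is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nofrob}]
Let $B$ be the $6$-dimensional Matsuo algebra with parameter $\al$ on the transpositions of $S_4$. These are axes of Monster type $(\al,\bt)$ with zero $\bt$-eigenspace. The group $H$ of order $4$ generated by $(13)$ and $(24)$ acts by conjugation. It permutes the generating axes $a=(12)$, $(23)$, $(14)$, $(34)$ regularly, and fixes $c=(13)$ and $d=(24)$. The space $V$ has basis
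\[(23)-c=2E((23))=-2E(c),\qquad (14)-d=2E((14))=-2E(d).\]
So B1--B3 hold. Explicitly, $c\circ c=\frac2\al c$, $d\circ d=\frac2\al d$ and $c\circ d=0$. Proposition \ref{twist} now gives an algebra of dimension $3\cdot6+1=19$. If $g$ and $h$ generate $H$, its axet is generated by $[r_1,0]$, $[r_2,0]$, $[r_1,g]$ and $[r_1,h]$.

If $\al=2\bt$ or $4\bt(2\al-1)=-\al^2$, take $B=\nm{6J}$ or $\nm{6A}$ respectively. These have dimension $8$, and $\dim V=2$ by the proof of Proposition \ref{list}. In both, $\Gen{a_0,a_3}\cong\nm{3C}(\al)$ with third basis vector in $T$ \cite{MS2}. Proposition \ref{twist} gives an algebra of dimension $25$, generated by $[r_1,0]$, $[r_2,0]$ and $[r_1,1]$.

In each case the axes form one orbit, so a proper ideal contains none of them. A simple quotient is therefore a primitive axial algebra of the same type. Any Frobenius form on it pulls back, and so is zero.
\end{proof}

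\section{The Converse}

In this section $(A,X)$ is an axial algebra of Monster type $(\al,\bt)$ with $\bt\neq\frac12$. Two distinct axes $a,c$ which are not linked generate an algebra of Jordan type $\bt$. By \cite{HRS2}, either $ac=0$, or there is a triple $\{a,c,d\}$ and
\begin{equation}\label{3C}
ac=\tfrac\bt2(a+c-d)\neq0.
\end{equation}

\begin{lem}\label{clusters}
Let $Y$ and $Y'$ be distinct clusters. Either $YY'=0$, or there is a third cluster $Y''$ such that every $a\in Y$ and $c\in Y'$ lie in a triple with a point of $Y''$.
\end{lem}

\begin{proof}
Each $\tau_x$ permutes the clusters and preserves that of $x$. Let $\{a,c,d\}$ be a triple with $a\in Y$ and $c\in Y'$. Then $d\notin Y$, as $c=d^{\tau_a}$, and similarly $d\notin Y'$. So $\tau_c$ does not preserve $Y$. It therefore fixes no point of $Y$, and $bc\neq0$ for all $b\in Y$. Exchanging the roles of the clusters, all products between $Y$ and $Y'$ are non-zero. Finally $Y^{\tau_c}=(Y')^{\tau_a}$ for all $a\in Y$ and $c\in Y'$, so this cluster depends on neither point.
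\end{proof}

We call the clusters orthogonal in the first case and adjacent in the second. They form a Fischer space. A \emph{string} is a map $r\colon\Z\to X$ such that $\tau_{r(i)}$ sends $r(i-1)$ to $r(i+1)$ for all $i$. It is determined by any two consecutive terms.

\begin{lem}\label{strings}
Let $\{Y,Y',Y''\}$ be a line of clusters and let $r$ be a string in $Y$. There are strings $s$ in $Y'$ and $p$ in $Y''$, both images of $r$ under the Miyamoto group, such that $\{r(i),s(j),p(i+j)\}$ is a triple for all $i$ and $j$.
\end{lem}

\begin{proof}
Choose $c\in Y'$. Let $p$ be the image of $r$ under $\tau_c$, and let $s$ be the image of $p$ under $\tau_{r(0)}$. Then $s(0)=c$, and the claim holds when $i=0$ or $j=0$. Applying $\tau_{r(0)}$ to $\{r(1),s(0),p(1)\}$ gives the triple $\{r(-1),p(0),s(1)\}$. So $\tau_{s(1)}$ sends $r(-1),r(0)$ to $p(0),p(1)$, and hence $r(i)$ to $p(i+1)$ for all $i$. Thus $\tau_{r(i)}$ sends $s(0),s(1)$ to $p(i),p(i+1)$, and hence $s(j)$ to $p(i+j)$.
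\end{proof}

\begin{lem}\label{ell}
Let $\{e_1,e_2,e_3\}$ be a triple meeting three clusters, and let $Y$ be the cluster of $e_1$. For $x\in\Gen Y$, put $x_1=\frac12(x+x^{\tau_{e_1}})$, $x_2=x_1^{\tau_{e_3}}$ and $x_3=x_1^{\tau_{e_2}}$. Then the linear map $\ell(x)=\frac1\bt e_1(x_2+x_3)$ satisfies $\ell(b)=e_1$ and $\ell(E_{e_1}(b))=E_{e_1}(b)$ for all $b\in Y$.
\end{lem}

\begin{proof}
The $\tau_{e_i}$ generate $S_3$, which permutes the $x_i$ as it permutes the $e_i$. By \eqref{3C}, $e_ib_j=\frac\bt2(e_i+b_j-b_k)$ whenever $\{i,j,k\}=\{1,2,3\}$. This gives $\ell(b)=e_1$.

Put $\sigma=e_1+e_2+e_3$ and $y=e_1b_1$, so that $y_i=e_ib_i$. Then
\[\sigma(b_2+b_3)=y_2+y_3+\tfrac\bt2(2e_1+e_2+e_3+b_2+b_3-2b_1).\]
Multiplying by $e_1$ gives $\bt\ell(y)+\bt(1+\bt)e_1-\bt y$. On the other hand, $e_1\sigma=(1+\bt)e_1$, so Seress's Lemma applies to $\sigma$. The same product is therefore $\sigma(e_1(b_2+b_3))=\bt(1+\bt)e_1$. Hence $\ell(y)=y$. As $y=\lm_{e_1}(b)e_1+\al E_{e_1}(b)$ and $\ell(e_1)=e_1$, the lemma follows.
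\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
\emph{Symmetry.} As $X$ is one orbit and $Y\neq X$, the Fischer space of clusters is connected and $Y$ lies on a line. Apply Lemma \ref{strings} to $r(i)=a_i$. Then $\tau_{s(1)}\tau_{s(0)}$ sends $a_i$ to $a_{i+1}$, and so $\tau_{a_0}\tau_{s(1)}\tau_{s(0)}$ swaps $a_0$ and $a_1$. Thus $B$ is symmetric. By the classification \cite{Y,FM,FMM}, a symmetric algebra with $\bt\neq\frac12$ has at most six axes in its axet. Put $m=|Y|\leq6$ and $H=\Z/m\Z$.

\emph{The cover.} The strings which fill a given cluster differ by maps $i\mapsto ki+j$ with $k$ a unit modulo $m$. Put two of them in the same class if $k=\pm1$. By Lemma \ref{strings}, any Miyamoto-invariant choice of one class for each cluster makes $X$ an $H$-cover. If $m\neq5$, there is only one class.

Let $m=5$, so that each cluster has two classes. By Lemma \ref{strings}, all $\tau_x$ with $x$ in a cluster $Z$ induce the same permutation $\sigma_Z$ of the set of all classes. For a line $\{Z,Z',Z''\}$, the map $\sigma_{Z''}$ matches the classes of $Z$ with those of $Z'$. It suffices to show that these matchings compose to the identity around every cycle of the collinearity graph. Transporting the class of $i\mapsto a_i$ then gives an invariant choice.

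If $Z_0,Z_1,Z_2,Z_3$ are consecutive on a chordless cycle of length at least $4$, then the third point of the line $Z_1Z_2$ is adjacent to all four. So the cycle can be shortened using triangles, and we need only consider triangles. A triangle lies in a line, a dual affine plane or an affine plane. The conjugation relations between the reflections of these spaces define $S_3$, $S_4$ and the group $3^{1+2}{:}2$ of order $54$ respectively \cite{CH}, and the $\sigma_Z$ satisfy these relations. The stabiliser of a point $Z$ in these groups has order $2$, $4$ or $6$. It is generated by $\sigma_Z$, reflections in points orthogonal to $Z$, and elements of order $3$. All of these fix both classes of $Z$, as required.

\emph{The coefficients.} Now assume that $\dim V=1$, and use the notation of Section 4. Suppose that $v_1=0$. Then \eqref{sv} and the $H$-invariance of $s_1$ give $U=\Sp{a_{-1},a_0,a_1}$, so $E(U)=0$. By \eqref{adj}, $U$ is a subalgebra. Hence $B=U$ and $V=0$, a contradiction.

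So $v=v_1$ spans $V$, and B3 holds. The space $U+V=U+\Sp{s_1}$ is invariant under $H$ and $\ad_a$, and so under every $\ad_{a_i}$. It contains $a_1^+v\in v^2+V$. It is therefore a subalgebra, and equals $B$. This gives B1 and $B=O+I$. The map $\ell$ of Lemma \ref{ell} is the identity on $O$ and zero on $I$, which gives B2.

\emph{The product.} Each chart $r$ determines an isomorphism from $B$ onto the subalgebra of $A$ generated by its cluster. Together these give a linear map $f\colon B(X)\to A$ which fixes $X$ and commutes with the Miyamoto involutions. We must show that the symmetric bilinear map $\delta(x,y)=f(x)f(y)-f(xy)$ is zero. It vanishes on each $B_r\times B_r$.

Let $e=r(0)$. Then $\delta(e,y)=0$ if $y$ is negated by $\tau_e$. The same holds if $y$ lies over a fibre orthogonal to $r$, since $A_0(e)$ is a subalgebra. It holds for $y=[a_i]_s$ by \eqref{3C}, and for $y=[v]_s$ by Lemma \ref{ell} and \eqref{count}. Hence $\delta(X,B(X))=0$, and in particular $f$ commutes with $E_e$.

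If $y\in B(X)$ is annihilated by $e$, then Seress's Lemma gives $v_ry=E_e(r(1)y)$, and likewise in $A$. So $\delta(v_r,y)=0$. This deals with orthogonal fibres. If $p=r+s$, then taking $y=n_s(v)$ gives $\delta(v_r,v_s)+\delta(v_r,v_p)=0$. By symmetry, any two of $\delta(v_r,v_s)$, $\delta(v_r,v_p)$ and $\delta(v_s,v_p)$ sum to zero, so all three vanish. As $B=U+\Sp v$, we have $\delta=0$. Finally, $f$ is onto because its image is a subalgebra containing $X$.
\end{proof}

Proposition \ref{twist} with $B=\nm{6A}$ shows that the hypothesis $\dim B_\al(a_0)=1$ cannot be dropped.

\section{The Generic Case}

Let $\F=\Q(\al,\bt)$ with $\al$ and $\bt$ independent indeterminates. Franchi, Mainardis and Shpectorov \cite{FMS} proved that two distinct axes $b,c$ then generate $\nm{2B}=\F\oplus\F$, $\nm{3C}(\bt)$, $\nm{3C}(\al)$ or $\nm{3A}(\al,\bt)$. The corresponding values of $\lm_b(c)$ are
\[0,\qquad\tfrac\bt2,\qquad\tfrac\al2,\qquad\nu:=\frac{3\al^2+3\al\bt-\al-2\bt}{4(2\al-1)}.\]
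The axes are linked in the last two cases. Each of these two algebras has an identity $\mathbf 1$ and a Frobenius form in which the axes have length $1$.

\begin{lem}\label{small}
Suppose that $\dim A_\al(a)=1$, and that $a$ is linked to distinct axes $b$ and $c$. Then either $\Gen{a,b}\cong\nm{3A}(\al,\bt)$ and $c=b^{\tau_a}$, or $\Gen{a,b}\cong\nm{3C}(\al)$ and $c=b-2E_a(b)$ is its third basis vector.
\end{lem}

\begin{proof}
Let $B=\Gen{a,b}$, $v=E_a(b)$ and $N=(v,v)$. Expanding $(ab,b)=(a,b)$ by \eqref{adj} gives
\[N=\tfrac14(2-\al)\ \text{ for }\nm{3C}(\al),\qquad N=\tfrac1\al(1-\nu)(\nu-\tfrac\bt2)\ \text{ for }\nm{3A}(\al,\bt).\]
As $(v^2,\mathbf 1)=N$ differs from $(v^2,a)=\al N$, we have $v^2\notin\Sp a$. So the $3$-dimensional algebra $B^+$ has basis $a,v,v^2$. The same applies to $B'=\Gen{a,c}$, with $N'$ in place of $N$.

Now $E_a(c)=kv$ for some $k\in\F$, so $(B')^+=B^+$. Applying $\lm_a$ to $(kv)^2$ gives $N'=k^2N$. The ratio of the two displayed values has a simple zero along $\al=2$, so it is not a square. Hence $B$ and $B'$ have the same type and $k=\pm1$. The isomorphism $B\to B'$ with $a\mapsto a$ and $b\mapsto c$ sends $v$ to $kv$ and fixes $v^2$. Therefore $c^+=b^+$ or $c^+=b^+-2v$. For $\nm{3C}(\al)$ we have $b^+=b$ and $c^+=c$, and we are done.

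For $\nm{3A}(\al,\bt)$, the sum $\lm_b(c)+\lm_b(c^{\tau_a})=2(b,c^+)$ is $1+\nu$ or $1+\nu-4N$. Each summand is one of $0,\frac\bt2,\frac\al2,\nu,1$, with $1$ occurring only for the axis $b$ itself. The second value is impossible, as it has a double pole along $\al=\frac12$. The first forces one summand to be $1$, so $c^{\tau_a}=b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Some pair of axes $a,b$ is linked, since otherwise $X$ spans $A$ by \eqref{3C} and the $\al$-eigenspaces are zero. Let $B=\Gen{a,b}$ and let $Y$ be the cluster of $a$. We apply Lemma \ref{small} at each point of $Y$.

If $B\cong\nm{3A}(\al,\bt)$, then $Y$ is the axet of $B$. Either $X=Y$ is a cover with one fibre and $A=B$, or Theorem \ref{converse} applies.

If $B\cong\nm{3C}(\al)$, then $Y$ is $\{a,b\}$ or $\{a,b,c\}$, where $b-c=2E_a(b)$. The involutions of $Y$ fix $Y$ pointwise, so $Y\neq X$ and $Y$ lies on a line of clusters. If $c\in Y$, then Lemma \ref{ell} gives $2E_a(b)=\ell(b-c)=0$, which is false. So $Y=\{a,b\}$ is the axet of $B$, and Theorem \ref{converse} applies.
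\end{proof}

\end{document}
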